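# The slowest possible decay of the eigenvalues of a positive definite Hankel matrix

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $\lambda_0\ge\dots\ge\lambda_{n-1}$ be the eigenvalues of a real positive definite Hankel matrix of order $n$. The largest possible value of $\lambda_k/\lambda_0$ is determined, for all $n$ and $k$, up to an absolute constant factor. The answer is expressed by antiderivatives of complete elliptic integrals, and one explicit matrix of each order attains it for all $k$ at once. The same problem is solved for moment matrices of measures on a half-line. The largest possible numerical rank is also found, with relative error tending to zero.

*Keywords:* Hankel matrix, Cauchy matrix, numerical rank, elliptic integrals, Zolotarev problem

## 1. Introduction

A real positive definite Hankel matrix $H=(h_{i+j})_{i,j=0}^{n-1}$ always has rapidly decaying eigenvalues $\lambda_0(H)\ge\dots\ge\lambda_{n-1}(H)$. The decay forced by this structure is measured by
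$$
M_{n,k}:=\sup_H\frac{\lambda_k(H)}{\lambda_0(H)},\qquad 0\le k<n, \tag{1}
$$
where the supremum is taken over all such matrices of order $n$. These numbers also control the singular values of real Vandermonde matrices and of Krylov matrices with a Hermitian argument.

The case $k=n-1$ is the problem of the least condition number. Tyrtyshnikov [10] proved that this number grows exponentially. Beckermann [2] located it between $\gamma^{n-1}/(16n)$ and $\gamma^n/2$, where $\gamma=e^{4G/\pi}\approx3.21$ and $G$ is Catalan's constant. For the other eigenvalues, the best general estimate known to us is that of Beckermann and Townsend [4],
$$
M_{n,2m}\le16\exp\left(-\frac{\pi^2(m-1)}{2\log(8\lfloor n/2\rfloor/\pi)}\right). \tag{2}
$$
Near the bottom of the spectrum, (2) gives only $\exp(-cn/\log n)$, whereas the true size is about $\gamma^{-n}$. So (2) cannot be sharp throughout, and the size of $M_{n,k}$ for general $k$ appears to have remained open.

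We determine it up to an absolute constant factor. Let $K$ and $K'$ be the complete elliptic integrals of the first kind, regarded as functions of the modulus. Define $\Psi:[0,1]\to[0,4G/\pi]$ parametrically by
$$
t(a):=\frac4{\pi^2}\int_0^aK'(u)\,du,\qquad \Psi\big(t(a)\big):=\frac2\pi\int_0^aK(u)\,du,\qquad 0\le a\le1. \tag{3}
$$
Let $k^*$ be the element of $\{k,k+1\}$ for which $n-k^*$ is odd. The main result is that
$$
C^{-1}e^{-n\Psi(k^*/n)}\le M_{n,k}\le C\,e^{-n\Psi(k^*/n)}\qquad\text{for all }0\le k<n, \tag{4}
$$
with an absolute constant $C$, which we do not optimize.

One has $\Psi(t)\sim\pi^2t/(4\log(1/t))$ as $t\to0$. Thus for $k\approx n^\vartheta$, $0<\vartheta<1$, the exponent in (2) is only the fraction $1-\vartheta$ of the true one. For $k$ proportional to $n$ it is too small by a factor of order $\log n$.

Several ingredients come from earlier work. The use of rational functions that are small at roots of unity is taken from [4], and the passage from Hankel to Cauchy-like matrices is classical [5]. Constrained equilibrium measures were introduced by Rakhmanov [8]. Beckermann and Gryson [3] applied them to Zolotarev problems on discrete sets and obtained asymptotics up to factors $e^{o(n)}$. We discretize measures by centroids, following Totik [9]. To reach (4), we discretize both an explicit constrained measure and its complement. The first bounds the eigenvalues of every Hankel matrix from above. The second bounds those of the inverse of one particular matrix, and the two estimates match.

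Section 2 collects notation and elementary facts. Section 3 contains the potential theory. The lower bound is proved in Section 4 and the upper bound in Section 5, and they are combined in Section 6. Sections 7 and 8 treat measures on a half-line and the numerical rank.

## 2. Preliminaries

The letters $c$ and $C$ denote positive absolute constants which may change from line to line. We write $X\asymp Y$ if $cY\le X\le CY$. Eigenvalues are numbered from zero in descending order.

In Sections 2–5 the order is even, $n=2N$, and $m$ is an integer with $0\le m<N$. We put
$$
\delta:=\sqrt{1-m/N}\ \ge N^{-1/2},\qquad E_j:=e^{-n\Psi(j/n)}.
$$

### 2.1. The function $\Psi$

Recall that
$$
K(u)=\int_0^{\pi/2}\frac{d\psi}{\sqrt{1-u^2\sin^2\psi}},\qquad K'(u)=K\big(\sqrt{1-u^2}\big).
$$
Their integrals over $[0,1]$ are $2G$ and $\pi^2/4$, respectively. The function $K$ increases, $K'$ decreases, and both are at least $\pi/2$. Hence, for $t=t(a)$,
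$$
a\le\Psi(t)\le\frac{4G}\pi\,a,\qquad \frac2\pi(1-a)\le1-t\le1-a. \tag{6}
$$
The derivative $d\Psi/dt=\pi K(a)/(2K'(a))$ is increasing, so $\Psi$ is convex. Moreover,
$$
\frac{d\Psi}{dt}\le K(a)\le\frac12\log\frac1{1-a}+C\le\frac12\log\frac1{1-t}+C .
$$
If $t=(2m+s)/n$ with $0\le s\le2$, then $1-t\ge\delta^2(1-s/2)$. Integration in $s$ therefore gives
$$
\delta E_{2m}\le CE_{2m+1},\qquad \delta E_{2m+1}\le CE_{2m+2}. \tag{7}
$$

### 2.2. Hankel forms and roots of unity

We identify a vector in $\mathbb C^n$ with the polynomial $p$ of degree less than $n$ having these coefficients. Its Euclidean norm is $\|p\|$. A positive definite Hankel matrix is the moment matrix of a positive measure $\mu$ on $\mathbb R$, so its quadratic form is
$$
H[p]=\int|p(x)|^2\,d\mu(x).
$$
By the min-max principle, $\lambda_k(H)\le\lambda$ whenever $H[p]\le\lambda\|p\|^2$ on a subspace of codimension at most $k$.

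Every positive semidefinite Hankel matrix is a limit of positive definite ones. Hence nonzero semidefinite matrices may also be admitted in (1).

The set $Z$ of zeros of $1+z^n$ consists of the points $e^{\pm i\theta_j}$, where $\theta_j$ is the midpoint of
$$
\Delta_j:=\big[(j-1)\pi/N,\ j\pi/N\big],\qquad 1\le j\le N.
$$
For $\deg p<n$ we have
$$
\|p\|^2=\frac1n\sum_{z\in Z}|p(z)|^2,\qquad \frac{p(x)}{1+x^n}=-\frac1n\sum_{z\in Z}\frac{z\,p(z)}{x-z}. \tag{8}
$$

## 3. Auxiliary results on Green potentials

The Green function of the upper half-plane, evaluated at $e^{i\theta}$ and $e^{i\phi}$ with $\theta,\phi\in(0,\pi)$, is
$$
g(\theta,\phi):=\log\frac{\sin\frac{\theta+\phi}2}{\sin\frac{|\theta-\phi|}2}.
$$
For $\theta\ne\phi$,
$$
\frac{\partial g}{\partial\theta}=\frac{\sin\phi}{\cos\theta-\cos\phi},\qquad
0\le\frac{\partial^2g}{\partial\phi^2}=\frac{\sin\theta\sin\phi}{(\cos\theta-\cos\phi)^2}
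\le\frac{\pi^2\sin\theta\sin\phi}{(\sin\theta+\sin\phi)^2(\theta-\phi)^2}. \tag{9}
$$
The last inequality follows from the concavity of the sine. For a measure $\tau$ on $[0,\pi]$ we write $U^\tau(\theta):=\int g(\theta,\phi)\,d\tau(\phi)$.

Given $0<a\le1$, let $t=t(a)$, $\alpha=\arcsin a$ and $\Gamma=[\alpha,\pi-\alpha]$. By (6), $|\Gamma|\le C\sqrt{1-t}$. Define
$$
d\sigma:=\frac N\pi\,d\phi,\qquad d\nu:=\frac{2N}{\pi^2}\arcsin\Big(\min\Big\{1,\frac a{\sin\phi}\Big\}\Big)\,d\phi .
$$
Then $\nu\le\sigma$, with equality outside $\Gamma$. Both measures are invariant under $\phi\mapsto\pi-\phi$.

**Lemma 1.** *The measure $\nu$ has mass $Nt$, and $U^\nu=N\Psi(t)$ on $\Gamma$. For $0<\theta<\alpha$,*
$$
N\Psi(t)-U^\nu(\theta)=\frac{2N}\pi\int_\theta^\alpha\operatorname{arcosh}\frac a{\sin\phi}\,d\phi\ \ge\ \frac N\pi(\alpha-\theta)^2. \tag{10}
$$

*Proof.* For $0<u<1$ let $\omega_u$ be the measure with density $(\sin^2\phi-u^2)^{-1/2}$ on $\{\sin\phi>u\}$. Then
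$$
\nu=\frac{2N}{\pi^2}\int_0^a\omega_u\,du .
$$
Put $v=\sqrt{1-u^2}$. The substitution $\cos\phi=v\sin\psi$ shows that $\omega_u$ has mass $2K'(u)$. This gives the mass of $\nu$.

The potential $U^{\omega_u}$ is continuous and vanishes at $0$. By (9), for $0<\theta<\pi/2$,
$$
\frac{dU^{\omega_u}}{d\theta}=\mathrm{p.v.}\!\int_{-v}^v\frac{dx}{(\cos\theta-x)\sqrt{v^2-x^2}}
=\begin{cases}\pi(u^2-\sin^2\theta)^{-1/2},&\sin\theta<u,\\ 0,&\sin\theta>u.\end{cases}
$$
Hence $U^{\omega_u}=\pi K(u)$ where $\sin\theta\ge u$. Integrating over $u$ gives the value of $U^\nu$ on $\Gamma$ and the equality in (10).

Finally, $\sin\phi\le a\cos(\alpha-\phi)$ for $0<\phi<\alpha$, and $\operatorname{arcosh}(1/\cos x)\ge x$ for $0\le x<\pi/2$. This proves the inequality. ∎

Let $\tau$ be a measure of integer mass whose density is positive inside an interval and zero outside it. Divide the interval into consecutive *cells* of mass one. Let $\xi_I=\int_I\phi\,d\tau(\phi)$ be the *centroid* of the cell $I$, and put
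$$
V^\tau(\theta):=\sum_Ig(\theta,\xi_I).
$$
For $\tau=0$ the sum is empty.

**Lemma 2.** *Suppose that $Nt$ is an integer.*

*(i) If $Na\ge1$ and $\sin\theta\ge a/2$, then $V^\nu(\theta)\ge U^\nu(\theta)-C$.*

*(ii) For all $\theta\in(0,\pi)$, $V^{\sigma-\nu}(\theta)\ge U^{\sigma-\nu}(\theta)-C$.*

*Proof.* Let $\tau$ be either measure, $w$ its density, and $\ell(\phi)$ the length of a cell containing $\phi$. We shall check in each case that
$$
w\le C/\ell,\qquad\text{and adjacent cells have comparable lengths.} \tag{11}
$$
Assume (11) for the moment, and let $\theta$ lie in the support of $\tau$. We must bound from above the sum of the errors
$$
e_I:=\int_Ig(\theta,\phi)\,d\tau(\phi)-g(\theta,\xi_I).
$$
Fix a cell containing $\theta$. Call this cell and its neighbours *near*, and the other cells *far*.

The term $\log\sin\frac{\theta+\phi}2$ of $g$ is concave in $\phi$, so by Jensen's inequality its contribution to $e_I$ is nonpositive. For a near cell, (11) thus gives
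$$
e_I\le\frac C{|I|}\int_I\log^+\frac{C|I|}{|\theta-\phi|}\,d\phi\le C .
$$
For a far cell, Taylor's formula at the centroid gives
$$
e_I\le\int_I\ell(\phi)\,\frac{\partial^2g}{\partial\phi^2}(\theta,\phi)\,d\phi. \tag{12}
$$

(i) Here $w\asymp1/\rho$, where $\rho(\phi)=\max\{a,\sin\phi\}/(Na)$. Since $Na\ge1$, we have $|(\log\rho)'|\le1/\rho\le Cw$. So $\log\rho$ varies by at most $C$ on each cell. It follows that $\ell\asymp\rho$, and (11) holds.

If $\sin\theta\ge a/2$, then
$$
\frac{\sin\theta\sin\phi}{(\sin\theta+\sin\phi)^2}\,\max\{a,\sin\phi\}\le2\sin\theta .
$$
By (9), the integrand in (12) is therefore at most $C\ell(\theta)/(\theta-\phi)^2$. On far cells $|\theta-\phi|\ge c\,\ell(\theta)$, so their total contribution is bounded.

(ii) We may assume $a<1$. The density is a constant multiple of $\arccos(a/\sin\phi)$, which is concave on $\Gamma$. For a nonnegative concave density and any interval $J\subset\Gamma$,
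$$
\max_Jw\le\frac{2\tau(J)}{|J|},\qquad
\tau(I)\ge\frac{|I|^2}{|J|^2}\,\tau(J)\quad\text{if the interval $I\subset J$ shares an endpoint with $J$.}
$$
The first inequality, applied to one cell and to two adjacent cells, gives (11).

Let $\theta\in I_1$, and let $I_2,I_3,\dots$ be the successive cells on one side of $I_1$. Put $D_l=|I_1|+\dots+|I_l|$. The two inequalities above give
$$
D_{l'}\le4D_l\quad(l\le l'\le2l),\qquad |I_l|\le l^{-1/2}D_l .
$$
By (11), $\operatorname{dist}(\theta,I_l)\ge cD_l$ for $l\ge3$. Hence (9) and (12) yield $e_{I_l}\le C|I_l|^2/D_l^2$. For each $j\ge1$,
$$
\sum_{2^j<l\le2^{j+1}}\frac{|I_l|^2}{D_l^2}\le\frac{2^{-j/2}}{D_{2^j}}\sum_{2^j<l\le2^{j+1}}|I_l|\le3\cdot2^{-j/2}.
$$
Summing over $j$ and over both sides proves (ii) for $\theta\in\Gamma$.

Now regard $U^\tau-V^\tau$ as a difference of Green potentials in the upper half-plane. It is upper semicontinuous, harmonic off the arc $e^{i\Gamma}$, and tends to zero on the real axis and at infinity. The maximum principle extends the bound to all $\theta$. ∎

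## 4. An explicit Hankel matrix

Let $H_n^*$ be the moment matrix of order $n=2N$ of the measure $(1+x^n)^{-2}dx$ on $\mathbb R$. Its entries are $h_l=0$ for odd $l$, and
$$
h_l=\frac{2\pi}{n^2}\cdot\frac{n-1-l}{\sin\big(\pi(l+1)/n\big)}\qquad\text{for even } l .
$$
We also introduce the matrix $T$ of order $N$ with entries
$$
T_{jl}:=\frac1{N\sin\frac{\theta_j+\theta_l}2}=\frac1{N\sin\frac{\pi(j+l-1)}{2N}},\qquad 1\le j,l\le N .
$$

**Lemma 3.** *The matrix $H_n^*$ is unitarily equivalent to $\frac\pi2(T\oplus T)$. In particular, $T$ is positive definite. Moreover, $\|T\|\le2\pi$.*

*Proof.* By (8), the numbers $n^{-1/2}zp(z)$, $z\in Z$, are unitary coordinates for $p$. In these coordinates $H_n^*$ is $1/n$ times the Gram matrix of the functions $1/(x-z)$ in $L^2(\mathbb R)$.

Two such functions are orthogonal if their poles lie in opposite half-planes. For poles in the upper half-plane,
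$$
\int_{\mathbb R}\frac{dx}{(x-e^{i\theta_j})(x-e^{-i\theta_l})}=\frac{2\pi i}{e^{i\theta_j}-e^{-i\theta_l}}=\pi N\,e^{-i(\theta_j-\theta_l)/2}\,T_{jl}.
$$
The lower half-plane gives the complex conjugate block. A diagonal unitary matrix removes the phases.

With $s=j+l-1$ we have $0<T_{jl}\le1/s+1/(2N-s)$. The norm bound now follows from Hilbert's inequality. ∎

**Proposition 4.** *We have $\lambda_m(T)\ge c\,\delta^{-1}E_{2m+2}$.*

*Proof.* Put $x_j=\tan(\theta_j/2)$. Then
$$
T_{jl}=\frac1{N\cos(\theta_j/2)\cos(\theta_l/2)}\cdot\frac1{x_j+x_l}.
$$
The inverse of the Cauchy matrix $\big(1/(x_j+x_l)\big)$ is $\big(A_jA_l/(x_j+x_l)\big)$, where
$$
A_j=2x_j\prod_{l\ne j}\frac{x_j+x_l}{x_j-x_l}.
$$
Consequently $T^{-1}=WTW$, where $W$ is real and diagonal, with
$$
|W_j|=N\sin\theta_j\,\exp\sum_{l\ne j}g(\theta_j,\theta_l).
$$

For $l\neq j$, convexity gives $g(\theta_j,\theta_l)\le\int_{\Delta_l}g(\theta_j,\phi)\,d\sigma(\phi)$. On $\Delta_j$ we have $\sin\frac{\theta_j+\phi}2\ge\frac12\sin\theta_j$ and $\sin\frac{|\theta_j-\phi|}2\le\frac\pi{4N}$, so that $g(\theta_j,\phi)\ge\log(\frac2\pi N\sin\theta_j)$. Thus
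$$
|W_j|\le\frac\pi2\,e^{U^\sigma(\theta_j)}. \tag{13}
$$

Choose $a$ with $t(a)=(m+1)/N$. By Lemma 1, $\sigma-\nu$ has mass $r=N-1-m$. Let $\xi_1,\dots,\xi_r$ be its centroids, and put
$$
B(x):=\prod_{l=1}^r\frac{x-\tan(\xi_l/2)}{x+\tan(\xi_l/2)},\qquad D:=\operatorname{diag}\big(W_jB(x_j)\big).
$$
After multiplication by the denominators of $B(x)$ and $B(y)$, the kernel $(1-B(x)B(y))/(x+y)$ becomes a polynomial of degree less than $r$ in each variable. Hence $WTW-DTD$ has rank at most $r$, and
$$
\frac1{\lambda_m(T)}=\lambda_r(T^{-1})\le\|DTD\|. \tag{14}
$$

We have $|B(x_j)|=\exp(-V^{\sigma-\nu}(\theta_j))$. Combining (13), Lemma 2(ii) and Lemma 1, we obtain
$$
D_{jj}^2\le Ce^{2U^\nu(\theta_j)}\le CE_{2m+2}^{-1}\,e^{-2Nd_j^2/\pi},\qquad d_j:=\operatorname{dist}(\theta_j,\Gamma).
$$

If $a\le1/2$, then $\delta\ge c$ by (6). The claim then follows from (14) and $\|T\|\le2\pi$.

If $a>1/2$, we bound the norm by the trace:
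$$
\|DTD\|\le CE_{2m+2}^{-1}\sum_{j=1}^N\frac{e^{-2Nd_j^2/\pi}}{N\sin\theta_j}.
$$
The terms with $\sin\theta_j\ge1/4$ contribute at most $C(|\Gamma|+N^{-1/2})\le C\delta$ to the sum. The other terms have $d_j\ge1/4$ and $N\sin\theta_j\ge1$, so they contribute at most $Ne^{-cN}\le C\delta$. Again (14) gives the claim. ∎

## 5. A general positive definite Hankel matrix

**Proposition 5.** *Every positive definite Hankel matrix $H$ of order $n=2N$ satisfies*
$$
\lambda_{2m}(H)\le C\delta E_{2m}\,\lambda_0(H).
$$

*Proof.* Normalize $\lambda_0(H)=1$ and choose $a$ with $t(a)=m/N$. Let $A_0\ge\pi$ be a large absolute constant, to be fixed below.

If $Na<A_0$, then (6) gives $E_{2m}\ge c$. Also $\delta^2\ge\max\{2(1-a)/\pi,\ a/A_0\}\ge c$, so there is nothing to prove. Assume from now on that $Na\ge A_0$.

Let $\xi_1,\dots,\xi_m$ be the centroids of $\nu$, and put
$$
P_\pm(z):=\prod_{l=1}^m\big(z-e^{\pm i\xi_l}\big).
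$$
Then $|P_+/P_-|=e^{-V^\nu(\theta)}$ at the point $e^{i\theta}$.

Call the index $j$ *active* if $\Delta_j$ meets $\Gamma$. The measure $\nu$ has integer mass and equals $\sigma$ outside $\Gamma$. So if $j$ is not active, $\Delta_j$ is a cell of $\nu$ with centroid $\theta_j$, and $P_+(e^{i\theta_j})=0$.

If $j$ is active, then $\operatorname{dist}(\theta_j,\Gamma)\le\pi/(2N)$, whence $\sin\theta_j\ge a/2$. Lemma 1 then gives $U^\nu(\theta_j)\ge N\Psi(m/N)-\operatorname{arcosh}2$. By Lemma 2(i) we conclude that, for every $j$,
$$
\left|\frac{P_+(e^{i\theta_j})}{P_-(e^{i\theta_j})}\right|^2\le CE_{2m}.
$$
Here $C$ does not depend on $A_0$. Since $E_{2m}\le e^{-2Na}$ by (6), we can fix $A_0$ so that the right side is at most $1/2$.

Consider the real monic polynomials of degree $2m$
$$
b:=\tfrac12\big(P_+^2+P_-^2\big),\qquad d:=P_+P_- .
$$
On the real axis $P_-=\overline{P_+}$. Together with the preceding estimate, this gives
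$$
|b|\le|d|\ \text{ on }\mathbb R,\qquad |d|^2\le CE_{2m}|b|^2\ \text{ on }Z. \tag{15}
$$

We claim that every multiple $q$ of $d$ with $\deg q<n$ satisfies
$$
H[q]\le C\delta\|q\|^2. \tag{16}
$$
For $a\le1/2$ this is clear, since $\delta\ge c$. Let $a>1/2$. The polynomial $q$ vanishes on $Z$ except at the points $e^{\pm i\theta_j}$ with active $j$. There are at most $C(N|\Gamma|+1)\le Cn\delta$ such points $z$. Each has $|\operatorname{Im}z|\ge1/4$, so $|x-z|^2\ge c(1+x^2)$ for real $x$. By (8) and the Cauchy–Schwarz inequality,
$$
|q(x)|^2\le C\delta\|q\|^2\,\frac{(1+x^n)^2}{1+x^2}\le C\delta\|q\|^2\big(1+x^{2n-2}\big). \tag{17}
$$
The diagonal entries $h_0$ and $h_{2n-2}$ are at most $1$. Integrating (17) against $\mu$ therefore proves (16).

Now let $p=bf$ with $\deg f<n-2m$. By (15), (16) and (8),
$$
H[p]\le H[df]\le C\delta\|df\|^2\le C\delta E_{2m}\|p\|^2 .
$$
These polynomials form a subspace of codimension $2m$, which completes the proof. ∎

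## 6. The main theorem

For odd $n$, let $H_n^*$ be the leading principal submatrix of order $n$ of $H_{n+1}^*$. Recall that $k^*\in\{k,k+1\}$ is chosen so that $n-k^*$ is odd.

**Theorem 6.** *There is an absolute constant $C$ such that the following holds for all $0\le k<n$. Every real positive definite Hankel matrix $H$ of order $n$ satisfies*
$$
\lambda_k(H)\le C\,e^{-n\Psi(k^*/n)}\,\lambda_0(H),
$$
*while*
$$
\lambda_k(H_n^*)\ge C^{-1}e^{-n\Psi(k^*/n)}\,\lambda_0(H_n^*).
$$
*In particular, (4) holds.*

*Proof.* First let $n$ be even and $m=\lfloor k/2\rfloor$, so that $k^*=2m+1$. Proposition 5 and (7) give
$$
\frac{\lambda_k(H)}{\lambda_0(H)}\le C\delta E_{2m}\le CE_{2m+1}.
$$
Lemma 3, Proposition 4 and (7) give
$$
\frac{\lambda_k(H_n^*)}{\lambda_0(H_n^*)}=\frac{\lambda_m(T)}{\|T\|}\ge c\,\delta^{-1}E_{2m+2}\ge cE_{2m+1}.
$$

Now let $n$ be odd. The case $k=0$ is trivial, so let $k\ge1$. Cauchy's interlacing theorem gives
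$$
M_{n,k}\le M_{n-1,k-1},\qquad \frac{\lambda_k(H_n^*)}{\lambda_0(H_n^*)}\ge\frac{\lambda_{k+1}(H_{n+1}^*)}{\lambda_0(H_{n+1}^*)}.
$$
The number $l=n-k^*$ is the same for the three pairs $(n-1,k-1)$, $(n,k)$ and $(n+1,k+1)$. The corresponding exponents are the values of $F(x)=x\Psi(1-l/x)$ at $n-1$, $n$ and $n+1$. With $t=1-l/x$, the convexity of $\Psi$ gives
$$
0\le\frac{dF}{dx}=\Psi(t)+(1-t)\frac{d\Psi}{dt}\le\Psi(1).
$$
So the three exponents differ by a bounded amount, and the odd case follows from the even one. ∎

**Remark 7.** Let $V=(w,Aw,\dots,A^{n-1}w)$ with $A$ Hermitian. Real Vandermonde matrices are of this form. The matrix $V^*V$ is a real positive semidefinite Hankel matrix, so the singular values of $V$ satisfy
$$
s_k(V)\le Ce^{-n\Psi(k^*/n)/2}s_0(V).
$$
Every positive definite Hankel matrix arises as such a product $V^*V$. Hence this bound is optimal for Krylov matrices, up to the value of $C$.

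## 7. Moment matrices on a half-line

Restricting the measure to $[0,\infty)$ doubles the exponent.

**Theorem 8.** *Let $M^+_{N,m}$ be the supremum of $\lambda_m(H)/\lambda_0(H)$ over positive definite moment matrices of order $N$ of measures on $[0,\infty)$. Then, for all $0\le m<N$,*
$$
M^+_{N,m}\asymp\exp\Big(-2N\,\Psi\Big(\frac{2m+1}{2N}\Big)\Big).
$$

*Proof.* The matrix $T$ is the moment matrix of $\frac2\pi(1+y^{2N})^{-1}dy$ on $[0,\infty)$. So the lower bound follows from Lemma 3, Proposition 4 and (7).

For the upper bound, substitute $y=x^2$. Then $H$ becomes a form $\int|p|^2d\mu$ on the even polynomials of degree less than $n=2N$, and we follow the proof of Proposition 5.

The centroids of $\nu$ are symmetric about $\pi/2$. Hence $P_+(-z)=(-1)^mP_-(z)$, and both $b$ and $d$ are even. The even multiples of $b$ have codimension $m$ among the even polynomials.

For even $q$, averaging (8) over $x$ and $-x$ replaces $1/(x-z)$ by $z/(x^2-z^2)$. This replaces $1+x^{2n-2}$ in (17) by $1+x^{2n-4}$. The integral of the latter is the sum of the first and last diagonal entries of $H$. Thus (16) holds for even $q$, and we obtain $\lambda_m(H)\le C\delta E_{2m}\lambda_0(H)$. It remains to apply (7). ∎

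## 8. The largest numerical rank

For $0<\varepsilon<1$, let $R_n(\varepsilon)$ be the largest number of eigenvalues exceeding $\varepsilon\lambda_0(H)$ that a positive definite Hankel matrix of order $n$ can have. Equivalently, $R_n(\varepsilon)=\#\{k:M_{n,k}>\varepsilon\}$.

Let $\Phi$ be the inverse function of $\Psi$, extended by the value $1$ beyond $4G/\pi$. It is concave, and $\Phi(y)\sim\frac4{\pi^2}\,y\log(1/y)$ as $y\to0$. We also need the decreasing function
$$
L(\varepsilon):=\frac{\pi K'(\varepsilon)}{2K(\varepsilon)}.
$$
It satisfies $L(\varepsilon)=\log(4/\varepsilon)+o(1)$ as $\varepsilon\to0$, and $L(r^2)\sim\pi^2/\big(2\log\frac1{1-r}\big)$ as $r\to1$.

Two classical facts will be used.

(a) For $0<r<1$ and $m\ge1$, there is a Blaschke product $B$ of degree $m$ for the unit disc such that $L\big(\max_{[-r,r]}|B|^2\big)=mL(r^2)$. This is a form of Zolotarev's theorem; see [1, 6].

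(b) Let $\eta=\pi^2/(2L(\varepsilon))$. The function $\sum_{j\in\mathbb Z}e^{ijv}/\cosh(j\eta)$ of the real variable $v$ is positive, and the ratio of its minimum to its maximum is $\varepsilon$. Indeed, by [7, Eq. 22.11.3] it is a positive multiple of $\operatorname{dn}\big(K'(\varepsilon)v/\pi,\sqrt{1-\varepsilon^2}\big)$.

**Theorem 9.** *Let $\varepsilon_0<1$. As $n\to\infty$, uniformly for $0<\varepsilon\le\varepsilon_0$,*
$$
R_n(\varepsilon)=\big(1+o(1)\big)\,n\,\Phi\Big(\frac{L(\varepsilon)}n\Big).
$$
*In particular, for fixed $\varepsilon$,*
$$
R_n(\varepsilon)\sim\frac4{\pi^2}L(\varepsilon)\log n. \tag{18}
$$

*Proof.* It suffices to consider sequences along which $\varepsilon$ converges. Suppose first that $\varepsilon\to0$, and write $L=L(\varepsilon)$. Theorem 6 gives
$$
n\Phi\Big(\frac{L-C}n\Big)-2\le R_n(\varepsilon)\le n\Phi\Big(\frac{L+C}n\Big)+1 .
$$
By concavity, replacing $L$ by $L\pm C$ changes $\Phi(L/n)$ by a factor $1+O(1/L)$. Since $n\Phi(L/n)\to\infty$, the claim follows.

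If the limit of $\varepsilon$ is positive, monotonicity in $\varepsilon$ reduces the claim to (18). So fix $\varepsilon$. Let $A\ge1$ be a large constant, and put $r=e^{-A/n}$ and $s=\lfloor n/2\rfloor$. Then $r^s\le e^{-A/3}$.

(I) *The upper bound.* Let $0<\varepsilon'<\varepsilon$. By (a), there is a Blaschke product $B$ of degree $m\sim\frac2{\pi^2}L(\varepsilon')\log n$ with $|B|^2\le\varepsilon'$ on $[-r,r]$.

Let $\lambda_0(H)=1$. Split the measure as $\mu=\mu_0+\mu_1+\mu_2$, where $\mu_1$ is its restriction to $|x|\le r$ and $\mu_2$ is its restriction to $|x|\ge1/r$. Cutting the Taylor series of a function $f$ in the Hardy space $H^2$ of the disc into blocks of length $n$ shows that
$$
\|f\|_{L^2(\mu_1)}\le(1-e^{-2A})^{-1/2}\|f\|_{H^2}.
$$

Write $p=p_1+p_2$, where $p_1$ contains the terms of degree less than $s$. By imposing $m$ linear conditions we arrange that $p_1=Bf$ with $\|f\|_{H^2}=\|p_1\|$. Since $p_2$ is divisible by $x^s$,
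$$
\|p\|_{L^2(\mu_1)}\le\Big(\frac{\varepsilon'}{1-e^{-2A}}\Big)^{1/2}\|p_1\|+e^{-A/3}\|p_2\| .
$$
Apply the same argument to the reversed polynomial $x^{n-1}p(1/x)$ and to the image of $x^{2n-2}d\mu_2$ under $x\mapsto1/x$. Under $m$ further conditions we obtain the same bound for $\|p\|_{L^2(\mu_2)}$, with $p_1$ and $p_2$ interchanged. Hence, on a subspace of codimension at most $2m$,
$$
\int|p|^2\,d(\mu_1+\mu_2)\le\big(\varepsilon'+Ce^{-A/3}\big)\|p\|^2 .
$$

Testing $H$ on the polynomials $\sum_{j<n}(\pm x)^j$ gives $\mu_0(\mathbb R)\le2e^{2A}/n$. So the moment matrix of $\mu_0$ has trace at most $2e^{4A}$, and at most $2e^{5A}$ of its eigenvalues exceed $e^{-A}$.

If $A$ is large enough in terms of $\varepsilon-\varepsilon'$, it follows that $R_n(\varepsilon)\le2m+2e^{5A}$. Let $n\to\infty$ and then $\varepsilon'\to\varepsilon$.

(II) *The lower bound.* Let $\varepsilon<\varepsilon'<1$ and $\eta=\pi^2/(2L(\varepsilon'))$. Take those points $x_j=\tanh(j\eta)$, $j\in\mathbb Z$, which lie in $[-r,r]$. Their number is $J\sim\frac2{\pi^2}L(\varepsilon')\log n$.

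Let $V$ be the matrix with the $J$ infinite columns $\sqrt{1-x_j^2}\,(1,x_j,x_j^2,\dots)^T$. Then
$$
(V^TV)_{jl}=\frac1{\cosh((j-l)\eta)}.
$$
By (b), all eigenvalues of this Toeplitz matrix are at least $\varepsilon'\|V\|^2$. The rows of $V$ with index at least $s$ form the matrix $V\operatorname{diag}(x_j^s)$, whose norm is at most $e^{-A/3}\|V\|$.

Let $V_1$ consist of the first $n$ rows of $V$, and let $V_2$ consist of the same rows in reverse order. By the last estimate, the Gram matrix of $(V_1,V_2)$ differs from $V^TV\oplus V^TV$ by at most $Ce^{-A/3}\|V\|^2$ in norm.

This Gram matrix has the same nonzero eigenvalues as $H=V_1V_1^T+V_2V_2^T$, which is a positive semidefinite Hankel matrix. For large $A$, therefore, $H$ has $2J$ eigenvalues exceeding $\varepsilon\lambda_0(H)$, and so $R_n(\varepsilon)\ge2J$. Letting $n\to\infty$ and then $\varepsilon'\to\varepsilon$ proves (18). ∎

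## References

[1] N. I. Akhiezer, *Elements of the Theory of Elliptic Functions*, Amer. Math. Soc., Providence, 1990.

[2] B. Beckermann, The condition number of real Vandermonde, Krylov and positive definite Hankel matrices, *Numer. Math.* 85 (2000), 553–577.

[3] B. Beckermann, A. Gryson, Extremal rational functions on symmetric discrete sets and superlinear convergence of the ADI method, *Constr. Approx.* 32 (2010), 393–428.

[4] B. Beckermann, A. Townsend, On the singular values of matrices with displacement structure, *SIAM J. Matrix Anal. Appl.* 38 (2017), 1227–1248.

[5] M. Fiedler, Hankel and Loewner matrices, *Linear Algebra Appl.* 58 (1984), 75–95.

[6] T. W. Ng, C. Y. Tsang, Chebyshev–Blaschke products: solutions to certain approximation problems and differential equations, *J. Comput. Appl. Math.* 277 (2015), 106–114.

[7] *NIST Digital Library of Mathematical Functions*, https://dlmf.nist.gov.

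[8] E. A. Rakhmanov, Equilibrium measure and the distribution of zeros of the extremal polynomials of a discrete variable, *Sb. Math.* 187 (1996), 1213–1228.

[9] V. Totik, *Weighted Approximation with Varying Weight*, Lecture Notes in Math. 1569, Springer, Berlin, 1994.

[10] E. E. Tyrtyshnikov, How bad are Hankel matrices?, *Numer. Math.* 67 (1994), 261–269.
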